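# A Spitzer identity for Lévy queues with state-dependent resetting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process is reflected at zero, and at Poisson epochs its value $y$ is replaced by $F(y)$ for a random function $F$. Palmowski and Vlasiou expressed the steady state, for spectrally positive input, through the unknown solution of a balance equation. We solve that equation for every Lévy input that is not a subordinator and every reset $F(y)=(Ay+B)^+$, with $(A,B)$ arbitrarily distributed. We also give a necessary and sufficient condition for a steady state to exist. The solution is a composition of the points of a Poisson process of cycles, and for $A=1$ it is Spitzer's identity. For $F(y)=(B-y)^+$ it is an alternating sum of Poisson points. We prove a corresponding formula for nonlinear resets.

## 1. The model and previous results

Let $X$ be a Lévy process that is not a subordinator. Jumps of both signs are allowed, and no moments are assumed. The workload $V$ evolves as $X$ reflected at $0$. At the $n$-th epoch of an independent Poisson process of rate $q$, its value $y$ is replaced by $F_n(y)$. The $F_n$ are i.i.d. jointly measurable random maps of $[0,\infty)$ into itself, independent of everything else.

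A *steady state* is an invariant probability law of $V$, and $V_\infty$ denotes a variable with this law. We write $\pi$ for the stationary law just after a reset, and $|\mu|$ for the total mass of a measure $\mu$.

For an independent exponential time $e_q$ of rate $q$, let $S$ and $I$ be **independent** variables with
$$S\overset d=\sup_{t\le e_q}X_t,\qquad I\overset d=-\inf_{t\le e_q}X_t .$$
Since $X$ is not a subordinator, $I$ is unbounded. If $X$ is spectrally positive, put $\psi(s)=\log Ee^{-sX_1}$ and let $\Phi>0$ solve $\psi(\Phi)=q$. Then $I$ is exponential with rate $\Phi$, and
$$Ee^{-sS}=\frac{q(s-\Phi)}{\Phi(\psi(s)-q)}.$$

The main theorem of Palmowski and Vlasiou [1, Theorem 4.1] treats spectrally positive $X$. It assumes that $\pi$ exists and writes the steady state as an integral of scale functions against $\pi$. The law $\pi$ is left as the solution of a balance equation. To my knowledge, the best results on this equation are the following.

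* **Existence.** Sufficient conditions are given in [1] for $F$ bounded by a random constant, by Boxma, Kella and Perry [3] for proportional collapses, and by Palmowski and Vlasiou [2] for $F$ dominated by an affine map.
* **Solved cases.** For spectrally positive $X$, solutions are known for state-independent resets and for $F(y)=ay$ with constant $a$ [1,2]. They are also known for $F(y)=Ay$ with $A\sim\mathrm{Beta}(\theta,1)$ [3], and for $F(y)=(B-y)^+$ with exponential $B$ [1,2]. An extension to phase-type $B$ is indicated in [1]. For general $X$ and $F(y)=Ay$ with $0\le A\le1$, [3] gives a Loynes-type supremum representation.
* **The recursion $W_n=(A_nW_{n-1}+\xi_n)^+$.** Spitzer [4] solved the case $A=1$ for every law of $\xi$. For other slopes, Whitt [5] gave stability conditions, and the exact solutions in [6–9] require rational transforms or other special distributions. For $A=-1$ one obtains a generalised Wiener–Hopf equation "for which no solution is known in general" [7, §4].
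* **Persistence.** Factorisations of the persistence probabilities of autoregressive chains with constant slope are proved in [10]. They do not give the law of the reflected chain.

Theorems 1 and 3 below remove all distributional restrictions for affine resets and characterise existence. Corollary 2 solves the case on which [1] focuses. Theorem 4 treats nonlinear resets. As in Spitzer's identity, the formulas are series of finite-dimensional integrals of the data, and they contain no unknown functions or constants.

## 2. Results

### Affine resets

Let $F(y)=(Ay+B)^+$, where $(A,B)$ is any random pair in $\mathbb R^2$. Take $(A,B)$, $S$ and $I$ independent, and let $(A_i,\xi_i)$ be i.i.d. copies of $(A,\xi)$, where
$$\xi=B+AS-I.$$
For $n\ge1$ and $1\le k\le n$, with indices read modulo $n$, put
$$M_n=A_1\cdots A_n,\qquad C_{n,k}=\xi_k+A_k\xi_{k+1}+\dots+A_k\cdots A_{k+n-2}\,\xi_{k+n-1},$$
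$$D_n=\begin{cases}\min_kC_{n,k},&M_n\le1,\\ \max_kC_{n,k},&M_n>1.\end{cases}$$
Directly from the definition,
$$C_{n,k}=A_kC_{n,k+1}+(1-M_n)\xi_k. \tag{1}$$

Identify a pair $(m,d)$ with the map $x\mapsto mx+d$. Its *level* is its fixed point $\ell(m,d)=d/(1-m)$. For $m=1$ we set $\ell=+\infty,\,0,\,-\infty$ according as $d>0$, $d=0$, $d<0$. For $0<z\le1$ define the measure
$$\Lambda_z=\sum_{n\ge1}\frac{z^n}{n}\,P\big((M_n,D_n)\in\cdot\,,\ \ell(M_n,D_n)>0\big).$$

When $\Lambda_z$ is finite, let $(m_1,d_1),\dots,(m_K,d_K)$ be the points of a Poisson process with intensity $\Lambda_z$, listed with multiplicity in nonincreasing order of level. Put
$$R_z=d_1+m_1d_2+m_1m_2d_3+\dots+m_1\cdots m_{K-1}d_K, \tag{2}$$
with $R_z=0$ if $K=0$. This is the composition of the $K$ maps, evaluated at $0$. The order within ties is irrelevant, because maps of equal level commute.

In sums such as $S+R_1$ below, the two terms are independent.

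**Theorem 1.** *Suppose $|A|\le1$ a.s.*

**(a)** *A steady state exists if and only if*
$$\sum_{n\ge1}\frac1nP(D_n>0)<\infty. \tag{3}$$
*It is then unique,*
$$V_\infty\overset d=S+R_1,$$
*and $\pi$ is the law of $F(S+R_1)$.*

**(b)** *Under (3), with both sides possibly infinite,*
$$EV_\infty=ES+\sum_{n\ge1}\frac{E[D_n^+;M_n=1]}n+\int_0^\infty\Big(1-\exp\Big\{-\sum_{n\ge1}\frac{E[1-M_n;\,D_n>(1-M_n)b]}n\Big\}\Big)db .$$

**(c)** *If (3) holds and $X$ is spectrally positive, then*
$$\int e^{-\Phi x}\,\pi(dx)=\exp\Big\{-\sum_{n\ge1}\frac1nP(D_n>0)\Big\}.$$

**(d)** *Whether or not (3) holds, if $V_0=0$ then $V(e_\theta)\overset d=S+R_z$ for an independent exponential time $e_\theta$. Here $z=q/(q+\theta)$, and $S,I$ are taken at rate $q+\theta$ throughout.*

For $A=1$ we have $D_n=\xi_1+\dots+\xi_n$, and $R_1$ is compound Poisson. Part (a) then reduces to Spitzer's criterion and Spitzer's identity. The constant in (c) is the only unknown in the moment recursions of [2,3] for $F(y)=Ay$, so (c) closes those recursions for every law of $A$ on $[0,1]$.

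**Corollary 2.** *Let $F(y)=(B-y)^+$ with $B$ arbitrary, so that $\xi=B-S-I$. Let $T_1\ge T_2\ge\cdots$ be the finitely many points of a Poisson process on $(0,\infty)$ whose intensity $\lambda$ is given by*
$$\lambda(t,\infty)=\sum_{n\text{ odd}}\frac1n\,P\Big(\min_{1\le k\le n}(\xi_k-\xi_{k+1}+\dots+\xi_{k+n-1})>t\Big),$$
*with indices modulo $n$. Then*
$$V_\infty\overset d=S+T_1-T_2+T_3-\cdots,\qquad EV_\infty=ES+\frac12\int_0^\infty\big(1-e^{-2\lambda(t,\infty)}\big)dt .$$

For unrestricted slopes, the points with $m>1$ carry a minus sign. Put $\varepsilon_z=(-1)^{\#\{j:\,m_j>1\}}$, so that $E\varepsilon_z=e^{-2\Lambda_z\{m>1\}}>0$. Define
$$\Gamma_z=\delta_{(1,0)}+\sum_{n\ge1}z^nP\big((M_n,C_{n,1})\in\cdot\,,\ A_k\cdots A_n>1\text{ for all }k\le n\big).$$
If $A\le1$ a.s., then $\Gamma_z=\delta_{(1,0)}$. Both $\Lambda_z$ and $\Gamma_z$ are finite for $z<1$. Whenever both are finite, define, for bounded Borel $g$ on $\mathbb R$,
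$$\nu_z(g)=\frac{\int E[\varepsilon_z\,g(aR_z+c)]\,\Gamma_z(da,dc)}{|\Gamma_z|\,E\varepsilon_z}. \tag{4}$$

**Theorem 3.** *Let $(A,B)$ be arbitrary.*

**(a)** *If $P(A\le0)>0$, a steady state exists. If $A>0$ a.s., a steady state exists if and only if (3) holds.*

**(b)** *Each $\nu_z$ with $z<1$ is a probability law on $[0,\infty)$. When a steady state exists, it is unique and $V_\infty\overset d=S+W$, where the law of $W$ is the total variation limit of $\nu_z$ as $z\uparrow1$.*

**(c)** *Suppose a steady state exists, and that $A\le1$ a.s., or $P(A\le0)>0$, or $A>0$ a.s. with $E\log A<0$. Then $\Lambda_1$ and $\Gamma_1$ are finite, and $W$ has law $\nu_1$.*

The first sentence of (a) is essentially due to Whitt [5].

### Nonlinear resets

For general $F$, take independent copies $S_i,I_i$ of $S,I$ and put
$$\phi_i(x)=F_i(x^++S_i)-I_i,\qquad x\in\mathbb R. \tag{5}$$
A *positive $n$-cycle* is a vector $(x_1,\dots,x_n)\in(0,\infty)^n$ with $x_k=\phi_k(x_{k+1})$ for all $k$, indices modulo $n$. Let $O_n$ be the number of positive $n$-cycles.

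If $x_k$ is the smallest coordinate of a cycle, its *loop* is the pair $(L,b)$, where $b=x_k$ and $L=\phi_k\circ\dots\circ\phi_{k+n-1}$. Thus $L(b)=b$. The *index* of the loop is
$$\chi(L,b)=\mathbf 1\{L(x)>x\text{ just left of }b\}-\mathbf 1\{L(x)>x\text{ just right of }b\}.$$
Define the loop measure
$$\mathcal L_z=\sum_{n\ge1}\frac{z^n}n\,E\sum_{\text{positive $n$-cycles}}\delta_{(L,b)}. \tag{6}$$
Section 4 shows that these objects are well defined under the following hypotheses.

**Theorem 4.** *Suppose that $I$ has no atoms, as is the case for spectrally positive $X$. Suppose that a.s. $F$ is continuous and $F(y)-y\to-\infty$ as $y\to\infty$.*

**(a)** *If $\sum_nEO_n/n<\infty$, there is a unique steady state $V_\infty\overset d=S+W$, and*
$$Eg(W)=\frac{E[\chi_1\cdots\chi_K\;g(L_1\circ\dots\circ L_K(0))]}{E[\chi_1\cdots\chi_K]}$$
*for bounded Borel $g$. Here $(L_j,b_j)$, with $b_1>\dots>b_K$, are the points of a Poisson process with intensity $\mathcal L_1$, and $\chi_j=\chi(L_j,b_j)$.*

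**(b)** *If $F$ is a.s. 1-Lipschitz, then $O_n\le1$ a.s., and the condition in (a) is also necessary. When it holds,*
$$V_\infty\overset d=S+L_1\circ\dots\circ L_K(0).$$

No monotonicity of $F$ is required.

**Method.** The proof lowers the reflecting barrier from $+\infty$ to $0$ and records the changes, which occur exactly at minima of cycles. Varying a boundary is the classical idea of invariant imbedding. The resulting decomposition is modelled on the Poisson description of the concave majorant of a random walk [4,11] and on loop ensembles ordered by their minima [12]. Signed counts of periodic orbits are familiar from kneading theory [13].

## 3. Reduction to a recursion

With $\phi_i$ as in (5), let $W_0=0$ and $W_n=\phi_n(W_{n-1})^+$. Define the measure
$$\mathcal E_z(g)=\sum_{n\ge0}z^nE[g(W_n);\,W_1>0,\dots,W_n>0].$$

We use the Wiener–Hopf factorisation [14, Chapter VI] in the following form: the pair $\big(X(e_q)-\inf_{t\le e_q}X_t,\ -\inf_{t\le e_q}X_t\big)$ has the law of the independent pair $(S,I)$. Hence the reflected process started at $x$ has, at time $e_q$, the law of $S+(x-I)^+$. This consequence is also used in [1–3].

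**Lemma 5.** *Let $F$ be arbitrary.*

**(i)** *A steady state exists if and only if $|\mathcal E_1|<\infty$. It is then unique and equals the law of $S+W$, where $W$ has law $\mathcal E_1/|\mathcal E_1|$. Moreover, $\pi$ is the law of $F(S+W)$.*

**(ii)** *For $z<1$, $\mathcal E_z/|\mathcal E_z|$ is the law of $W_N$, where $N$ is independent and $P(N=n)=(1-z)z^n$ for $n\ge0$.*

**(iii)** *With the conventions of Theorem 1(d), $V(e_\theta)\overset d=S+W_N$.*

*Proof.* (i) Let $Q_t$ be the semigroup of the reflected process, let $Q=\int_0^\infty qe^{-qs}Q_s\,ds$, and let $H(y,\cdot)$ be the law of $F(y)$. Conditioning on the last reset shows that the law $\mu_t$ of $V_t$ satisfies
$$\mu_t=e^{-qt}\mu_0Q_t+\int_0^tqe^{-qs}\mu_{t-s}HQ_s\,ds .$$
By Gronwall's inequality in total variation, this equation determines $(\mu_t)$ from $\mu_0$. If a constant $\mu_t=\mu$ solves it, then letting $t\to\infty$ gives $\mu=\mu HQ$. Conversely, $\mu=\mu HQ$ implies $e^{-qt}\mu Q_t=\int_t^\infty qe^{-qs}\mu HQ_s\,ds$, so the constant solves it. The steady states are therefore the solutions of $\mu=\mu HQ$.

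Now $Q=Q^-Q^+$, where $Q^-(x,\cdot)$ is the law of $(x-I)^+$ and $Q^+(x,\cdot)$ is the law of $x+S$. The chain $(W_n)$ has kernel $Q^+HQ^-$. Thus $\mu\mapsto\mu HQ^-$ and $\nu\mapsto\nu Q^+$ are inverse bijections between steady states and invariant laws of $(W_n)$. In the same way, $\pi=\mu H$.

Since $I$ is unbounded, the chain moves from any state to $0$ in one step with positive probability. So every nonzero invariant measure charges $0$. If $\nu$ is an invariant law, decomposing the stationary chain at its last zero gives $\nu\ge\nu\{0\}\mathcal E_1$. Hence $|\mathcal E_1|<\infty$.

Conversely, if $|\mathcal E_1|<\infty$, then $\mathcal E_1$ is the occupation measure of a regeneration cycle of finite mean length, so it is invariant. For any invariant law $\nu$, the nonnegative invariant measure $\nu-\nu\{0\}\mathcal E_1$ does not charge $0$. It therefore vanishes, which proves uniqueness.

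(ii) Decomposing at the last zero gives
$$\sum_nz^nEg(W_n)=\mathcal E_z(g)\sum_nz^nP(W_n=0).$$
Divide by the same identity for $g=1$.

(iii) Superpose the reset epochs with a Poisson process of rate $\theta$. The gaps are i.i.d. exponential with rate $q+\theta$, and they are independent of the geometric number $N$ of resets before $e_\theta$. Apply the Wiener–Hopf decomposition on each of the $N+1$ gaps. ∎

## 4. The loop identity

In this section $\phi_1,\phi_2,\dots$ are any i.i.d. random continuous maps of $\mathbb R$. The objects $W_n$, $\mathcal E_z$, $O_n$ and $\mathcal L_z$ are defined from them as above. We assume:

> **(G)** $P(\phi_1(x)=y)=0$ for all $x,y\in\mathbb R$, and $O_n<\infty$ a.s. for every $n$.

A *word* $w=i_1\cdots i_n$ is a finite sequence of distinct indices, and $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_n}$. The empty word gives the identity map. Suffixes are always nonempty. Write $[n]$ for the word $12\cdots n$. Positive cycles of a general word are defined as for $[n]$.

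Conditioning on all letters but the first gives $P(\phi_w(b)=b)=0$ for each fixed $b$ and each nonempty $w$. Disjoint words are independent, and each has finitely many positive cycles. Hence the following hold almost surely.

* **(G1)** $\phi_w(0)\ne0$ for every nonempty word $w$.
* **(G2)** If $u,v$ are disjoint nonempty words and $b$ is a coordinate of a positive cycle of $v$, then $\phi_u(b)\ne b$.

We work on this event.

The coordinates of a positive cycle are distinct. Indeed, a repeated coordinate would split the cycle into positive cycles of two disjoint words with a common fixed point, contradicting (G2).

Call $b>0$ a *root* of a nonempty word $c$ if $\phi_c(b)=b$ and $\phi_s(b)>b$ for every proper suffix $s$ of $c$. Equivalently, $b$ is the first and smallest coordinate of a positive cycle of $c$. So $c$ has finitely many roots. By continuity, every fixed point of $\phi_c$ close enough to a root is itself a root. Roots are therefore isolated fixed points, and $\chi(\phi_c,b)$ is well defined.

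Exactly one rotation of a positive cycle puts its minimum first, and the $n$ rotations of $(\phi_1,\dots,\phi_n)$ have the same law. Thus (6) can be rewritten as
$$\mathcal L_z=\sum_{n\ge1}z^n\,E\sum_{b\text{ root of }[n]}\delta_{(\phi_{[n]},\,b)}. \tag{7}$$
The $b$-marginal of $\mathcal L_z$ has no atoms, since $P(\phi_{[n]}(b)=b)=0$.

For $t\ge0$ put
$$e_w(t)=\mathbf 1\{\phi_s(t)>t\text{ for every suffix }s\text{ of }w\},\qquad e_\emptyset(t)=1.$$
This is the indicator that the path started at a barrier of height $t$, and driven by the letters of $w$ from right to left, stays strictly above the barrier. Reversing the order of the i.i.d. maps gives
$$\mathcal E_z(g)=\sum_{n\ge0}z^nE\big[g(\phi_{[n]}(0))\,e_{[n]}(0)\big]. \tag{8}$$

**Lemma 6.** *For every word $w$, the function $e_w$ is eventually constant, with value denoted $e_w(\infty)$. Moreover,*
$$e_w(0)=\sum_{k\ge0}\ \sum_{w=uc_1\cdots c_k}e_u(\infty)\sum_{\substack{b_1>\dots>b_k\\ b_j\text{ root of }c_j}}\ \prod_{j=1}^k\chi(\phi_{c_j},b_j). \tag{9}$$
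*Here the words $c_j$ are nonempty, while $u$ may be empty.*

*Proof.* Suppose $e_w$ is not locally constant at $b>0$. By continuity, $\phi_s(b)\ge b$ for all suffixes $s$, with equality for at least one. The shortest suffix with equality has $b$ as a root. So $e_w$ can jump in $(0,\infty)$ only at the finitely many roots of suffixes of $w$. In particular, it is eventually constant.

Now let $w=uc$ and let $b$ be a root of $c$. By the definition of a root, no other suffix of $w$ has the root $b$. For $x$ near $b$, consider the suffixes of $w$ other than $c$.

* A suffix $s$ shorter than $c$ satisfies $\phi_s(x)>x$.
* A suffix longer than $c$ has the form $sc$, with $s$ a suffix of $u$. By (G2), $\phi_{sc}(b)=\phi_s(b)\neq b$. So $\phi_{sc}(x)-x$ has the sign of $\phi_s(b)-b$.

Hence $e_w(x)=e_u(b)\,\mathbf 1\{\phi_c(x)>x\}$ near $b$, and therefore
$$e_w(b-)-e_w(b+)=e_u(b)\,\chi(\phi_c,b).$$

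Let $t\ge0$ satisfy $\phi_s(t)\ne t$ for every suffix $s$ of $w$. Then $e_w$ is constant near $t$, and summing its jumps above $t$ gives
$$e_w(t)=e_w(\infty)+\sum_{\substack{w=uc\\ c\ne\emptyset}}\ \sum_{\substack{b>t\\ b\text{ root of }c}}\chi(\phi_c,b)\,e_u(b).$$
By (G1) this applies at $t=0$. By (G2) it applies again to each term $e_u(b)$ on the right. Since $u$ is shorter than $w$, the iteration terminates and gives (9). ∎

Define a measure on maps by
$$\mathcal G_z=\sum_{n\ge0}z^nP\big(\phi_{[n]}\in\cdot\,,\ e_{[n]}(\infty)=1\big).$$

**Proposition 7.** *Assume (G), let $0<z\le1$, and suppose that $\mathcal L_z$ and $\mathcal G_z$ are finite. Let $(L_j,b_j)$, with $b_1>\dots>b_K$, be the points of a Poisson process with intensity $\mathcal L_z$, and let $\chi_j$ be their indices. Then, for bounded Borel $g$,*
$$\mathcal E_z(g)=e^{|\mathcal L_z|}\int E\big[\chi_1\cdots\chi_K\;g(G\circ L_1\circ\dots\circ L_K(0))\big]\,\mathcal G_z(dG). \tag{10}$$
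*In particular,*
$$|\mathcal E_z|=|\mathcal G_z|\exp\Big\{\int\chi\,d\mathcal L_z\Big\}. \tag{11}$$

*Proof.* Insert (9) into (8), and write $\phi_{[n]}=\phi_u\circ\phi_{c_1}\circ\dots\circ\phi_{c_k}$. For fixed lengths, the blocks $u,c_1,\dots,c_k$ are independent. Summing over their lengths and using (7) gives
$$\mathcal E_z(g)=\sum_{k\ge0}\int\mathcal G_z(dG)\int_{b_1>\dots>b_k}g(G\circ L_1\circ\dots\circ L_k(0))\prod_{j=1}^k\chi(L_j,b_j)\,\mathcal L_z(dL_j,db_j).$$
The same expression with absolute values is at most $\|g\|_\infty|\mathcal G_z|\sum_k|\mathcal L_z|^k/k!$. This justifies the rearrangement.

Since the $b$-marginal of $\mathcal L_z$ has no atoms, the law of the ordered Poisson points on $\{K=k\}$ is $e^{-|\mathcal L_z|}\mathbf 1\{b_1>\dots>b_k\}\,\mathcal L_z^{\otimes k}$. This proves (10). Formula (11) follows from $E\prod_j\chi_j=\exp\int(\chi-1)\,d\mathcal L_z$. ∎

**Proof of Theorem 4.** The first half of (G) holds because $I$ has no atoms. Also $\phi_i(t)<t$ for all large $t$. Hence $e_w(\infty)=0$ for nonempty $w$, and $\mathcal G_z$ is the unit mass at the identity.

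In (a), the hypothesis gives the second half of (G) and $|\mathcal L_1|<\infty$. Proposition 7 with $z=1$ and Lemma 5(i) give the assertion.

In (b), the function $\phi_w(x)-x$ is nonincreasing, so its zeros form an interval. For nonempty $w$, this interval a.s. contains no rational number, so it has at most one point. Thus $O_n\le1$, condition (G) holds, and every index equals $1$. For $z<1$, (11) gives
$$|\mathcal E_z|=\exp\Big\{\sum_n\frac{z^n}nEO_n\Big\}.$$
Letting $z\uparrow1$ and applying Lemma 5(i) proves necessity. The representation follows from (a). ∎

## 5. Affine maps

For $F(y)=(Ay+B)^+$, the identity $(x^+-I)^+=(x-I)^+$ gives
$$W_n=(A_nW_{n-1}+\xi_n)^+ . \tag{12}$$
From now on we therefore take $\phi_i(x)=A_ix+\xi_i$. This leaves $W_n$ and $\mathcal E_z$ unchanged. Condition (G) may fail, and we remove it by perturbation.

For a finite list of pairs $(m_j,d_j)$, let $\mathcal R$ be the value obtained by discarding the pairs of level $\le0$, ordering the rest by nonincreasing level, and forming the sum (2).

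**Lemma 8.** *Suppose $(m_j^\eta,d_j^\eta)\to(m_j,d_j)$ for $j=1,\dots,k$ along a sequence $\eta\downarrow0$, with $m_j^\eta<1$ whenever $m_j=1$. Then $\mathcal R^\eta\to\mathcal R$.*

*Proof.* It suffices to consider a subsequence along which the set of retained indices and their order are constant. Then $\mathcal R^\eta$ converges to the composition of the corresponding limit maps, in that order, evaluated at $0$.

Limit pairs equal to $(1,0)$ are identity maps and can be ignored. For every other index, the level converges in $[-\infty,\infty]$ to $\ell(m_j,d_j)$. So the remaining maps in the composition are in nonincreasing order of level, and they include all maps of positive level. Any others have level $0$. These are applied first and fix $0$, so they do not affect the value. ∎

We will use two classical facts about a random walk $(Z_n)$ started at $0$ [15, §XII.7]. The first is Sparre Andersen's formula
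$$\sum_{n\ge0}z^nP(Z_1>0,\dots,Z_n>0)=\exp\Big\{\sum_{n\ge1}\frac{z^n}nP(Z_n>0)\Big\}.$$
The second is that $\sum_nP(Z_n>0)/n<\infty$ if $Z_n\to-\infty$ a.s. When $A>0$ a.s., the first fact applied to $Z_n=\log M_n$ gives
$$|\Gamma_z|=\exp\Big\{\sum_{n\ge1}\frac{z^n}nP(M_n>1)\Big\}. \tag{13}$$

**Proposition 9.** *Let $(A_i,\xi_i)$ be any i.i.d. pairs, and let $z<1$. Then $\mathcal E_z/|\mathcal E_z|=\nu_z$. Furthermore,*
$$|\mathcal E_z|=|\Gamma_z|\exp\big(\Lambda_z\{m\le1\}-\Lambda_z\{m>1\}\big)\quad\text{if }P(C_{n,1}=0)=0\text{ for all }n, \tag{14}$$
$$|\mathcal E_z|=\exp\Big\{\sum_{n\ge1}\frac{z^n}nP(D_n>0)\Big\}\quad\text{if }A>0\text{ a.s.} \tag{15}$$

*Proof.* **Step 1: the generic case.** Suppose that $P(Ax+\xi=y)=0$ for all $x,y$, and that $P(M_n=1)=0$ for all $n$.

The cyclic system $x_k=\phi_k(x_{k+1})$ has the unique solution $x_k=C_{n,k}/(1-M_n)$, so (G) holds. The smallest coordinate of this solution is $\ell(M_n,D_n)$. If it is positive, the loop map is $x\mapsto M_nx+D_n$, with index $\operatorname{sgn}(1-M_n)$. Also, $e_w(\infty)=1$ exactly when every suffix of $w$ has slope greater than $1$.

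Thus $\mathcal L_z$ and $\mathcal G_z$ are identified with $\Lambda_z$ and $\Gamma_z$. Proposition 7 gives the first assertion and (14). If $A>0$, then (13) and (14) give
$$\log|\mathcal E_z|=\sum_n\frac{z^n}n\Big(P(M_n>1)+P(M_n<1,D_n>0)-P(M_n>1,D_n<0)\Big).$$
This is (15), because $D_n\ne0$ a.s.

**Step 2: the law in general.** Let $U_i$ be independent uniform variables on $(0,1)$, and put
$$A_i^\eta=(1-\eta)A_i,\qquad \xi_i^\eta=\xi_i-\sqrt\eta\,U_i.$$
Step 1 applies for all $\eta\in(0,1)$ outside a countable set. Let $\eta\downarrow0$ along a sequence of such values. Then $W_N^\eta\to W_N$ a.s. By Lemma 5(ii), whose proof applies to any i.i.d. maps, it suffices to show that $\nu_z^\eta(g)\to\nu_z(g)$ for bounded continuous $g$.

For each $n$, independently, take a Poisson$(z^n/n)$ number of independent $n$-tuples of triples $(A_i,\xi_i,U_i)$. There are finitely many tuples in total. Each yields a pair $(M,D)$, and the pairs of positive level form a Poisson process with intensity $\Lambda_z$. The perturbed tuples likewise yield a Poisson process with intensity $\Lambda_z^\eta$.

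Let $\tilde\varepsilon$ be $-1$ raised to the number of *all* tuples with $M>1$. Then $\tilde\varepsilon=\varepsilon_z\varepsilon'$, where $\varepsilon'$ comes from the discarded pairs. The factor $\varepsilon'$ is independent of $(\varepsilon_z,R_z)$ and has positive mean. We may therefore replace $\varepsilon_z$ by $\tilde\varepsilon$ in both the numerator and the denominator of (4). The same holds for each $\eta$.

For a tuple of length $n$ we have $M^\eta=(1-\eta)^nM$. So $M^\eta<1$ if $M\le1$, and $M^\eta>1$ eventually if $M>1$. It follows that $D^\eta\to D$ and that $\tilde\varepsilon^\eta=\tilde\varepsilon$ eventually. Lemma 8 gives $R_z^\eta\to R_z$. For the same reason, the indicators $\mathbf 1\{A_k^\eta\cdots A_n^\eta>1\}$ in the definition of $\Gamma_z^\eta$ converge to their unperturbed values. Dominated convergence now gives $\nu^\eta_z(g)\to\nu_z(g)$.

**Step 3: the mass in general.** Under the hypothesis of either (14) or (15), we claim that for every nonempty word $w$,
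$$\mathbf 1\{\phi_w^\eta(0)>0\}\to\mathbf 1\{\phi_w(0)>0\}\quad\text{a.s.}$$
For (14) this holds because $\phi_w(0)\ne0$ a.s. For (15) it holds because $\phi^\eta_w(0)=\phi_w(0)-c_w\sqrt\eta+O(\eta)$ with $c_w>0$, so the convergence is eventually from below.

Formula (8) does not require (G), and it now gives $|\mathcal E_z^\eta|\to|\mathcal E_z|$. Each $C_{n,k}$ is of the form $\phi_w(0)$, so the right-hand side of (14), respectively (15), also converges. ∎

**Proof of Theorem 3.** Part (b) follows from Lemma 5(i) and Proposition 9, since $\mathcal E_z\uparrow\mathcal E_1$.

Suppose $P(A\le0)>0$. Because $I$ is unbounded, $\delta=P(A\le0,\,\xi\le0)$ is positive. Call an index $k$ *bad* if $A_k\le0$ and $\xi_k\le0$. A bad index sends the chain to $0$, so $|\mathcal E_1|\le1/\delta$ and a steady state exists.

If $\ell(M_n,D_n)>0$, then no index $k\le n$ is bad. For $M_n\ne1$, this is because the cycle $x_k=A_kx_{k+1}+\xi_k$ is positive. For $M_n=1$, all $C_{n,k}$ are positive, and (1) forces $A_k>0$. Hence
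$$|\Lambda_1|\le\sum_n\frac{(1-\delta)^n}n<\infty.$$
Also $|\Gamma_1|\le\sum_{n\ge0}P(A>0)^n<\infty$.

Suppose instead that $A>0$ a.s. Letting $z\uparrow1$ in (15) shows that $|\mathcal E_1|<\infty$ is equivalent to (3). This completes (a). If in addition $A\le1$ or $E\log A<0$, then $\sum_nP(M_n>1)/n<\infty$. So $\Gamma_1$ is finite by (13), and under (3),
$$|\Lambda_1|\le\sum_n\frac{P(D_n>0)+P(M_n>1)}n<\infty .$$

In all the cases of (c), therefore, $\Lambda_z\to\Lambda_1$ and $\Gamma_z\to\Gamma_1$ in total variation. The Poisson processes can then be coupled to agree with probability tending to $1$. Hence $\nu_z\to\nu_1$, which proves (c). ∎

**Proof of Theorem 1.** If $|A|\le1$, then $\Gamma_z=\delta_{(1,0)}$ and $\varepsilon_z=1$, so $\nu_z$ is the law of $R_z$. Moreover, $\ell(M_n,D_n)>0$ if and only if $D_n>0$, so the series in (3) equals $|\Lambda_1|$. We have just shown that it converges when $P(A\le0)>0$. Part (a) now follows from Theorem 3 and Lemma 5(i). Part (d) follows from Lemma 5(ii),(iii) and Proposition 9.

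For (b), write $\ell_j=\ell(m_j,d_j)$. The points with $m_j=1$ come first in (2). For the others, $d_j=(1-m_j)\int_0^\infty\mathbf 1\{\ell_j>b\}\,db$. Substituting this in (2) and telescoping gives
$$R_1=\sum_{j:\,m_j=1}d_j+\int_0^\infty\Big(1-\prod_{j:\,\ell_j>b}m_j\Big)db .$$
All terms are nonnegative. Take expectations and use
$$E\prod_{j:\,\ell_j>b}m_j=\exp\Big\{-\int_{\ell>b}(1-m)\,d\Lambda_1\Big\}.$$

For (c), let $Z$ have law $\pi$ and be independent of $I$. Then $W\overset d=(Z-I)^+$, so
$$Ee^{-\Phi Z}=P(W=0)=1/|\mathcal E_1|.$$
Since $I$ has no atoms, (14) applies. Letting $z\uparrow1$ there gives $|\mathcal E_1|=e^{|\Lambda_1|}$. ∎

**Proof of Corollary 2.** Take $A=-1$. A steady state exists by Theorem 3(a). For even $n$, (1) gives $C_{n,k}=-C_{n,k+1}$, so $D_n\le0$. For odd $n$, we have $M_n=-1$ and the level is $D_n/2$. Thus (2) is the alternating sum of the ordered points $d_j$, whose intensity is $\lambda$. The formula for the mean is Theorem 1(b) with $t=2b$. ∎

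## 6. The alternating equation

**The Lindley-type equation.** Let $(A_i,\xi_i)$ be any i.i.d. pairs with $P(A\le0,\,\xi\le0)>0$. The arguments above about the chain (12) then use nothing about Lévy processes, and they show that its unique stationary law is $\nu_1$.

In particular, for every law of $\xi$ with $P(\xi\le0)>0$, the equation $W\overset d=(\xi-W)^+$ of [6] has the solution
$$W\overset d=T_1-T_2+T_3-\cdots .$$
Similarly, $R_1$ solves the model of [7], in which $A=\pm1$ at random, without the phase-type or exponential–deterministic assumptions made there.

**Bounds.** Let $A=-1$ and $p(t)=P(\xi>t)$. For odd $n$, (1) reads $2\xi_k=C_{n,k}+C_{n,k+1}$. So $P(D_n>t)\le p(t)^n$, with equality for $n=1$. Hence $p(t)\le\lambda(t,\infty)\le\operatorname{artanh}p(t)$, and Corollary 2 gives
$$\frac12\int_0^\infty\big(1-e^{-2p(t)}\big)dt\ \le\ EW\ \le\ \int_0^\infty\frac{p(t)}{1+p(t)}\,dt .$$
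Dropping the terms $n>r$ from $\lambda$ changes the probability of any event for $V_\infty$ by at most $\sum_{n>r}p(0)^n/n$.

**Mixtures of exponentials.** Let $X$ be spectrally positive, and let $P(B>x)=\int_{(0,\infty)}e^{-\beta x}\rho(d\beta)$. This class includes Pareto (Lomax) laws and heavy-tailed Weibull laws, whose transforms are not rational. Put
$$\kappa(\beta)=Ee^{-\beta(S+I)}=\frac{q(\beta-\Phi)}{(\psi(\beta)-q)(\beta+\Phi)} .$$
On $(0,\infty)$, the variable $\xi$ has density $\int\beta\kappa(\beta)e^{-\beta x}\rho(d\beta)$.

For odd $n$ and $t\ge0$, the event $\{D_n>t\}$ is parametrised by $\xi_k=t+x_k+x_{k+1}$ with all $x_k>0$. This change of variables has Jacobian $2$. Integrating out the $x_k$ gives
$$\lambda(t,\infty)=\sum_{n\text{ odd}}\frac2n\int\prod_{k=1}^n\frac{\beta_k\,\kappa(\beta_k)\,e^{-\beta_kt}}{\beta_k+\beta_{k+1}}\,\rho(d\beta_k),\qquad\beta_{n+1}=\beta_1 .$$
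Together with Corollary 2, this expresses the steady state directly in terms of $\psi$ and $\rho$.

As a check, take $\rho=\delta_\beta$. Then $\lambda(t,\infty)=2\operatorname{artanh}\big(\kappa(\beta)e^{-\beta t}/2\big)$, which gives
$$P(W=0)=\frac{2-\kappa(\beta)}{2+\kappa(\beta)},\qquad EW=\frac{2\kappa(\beta)}{\beta\,(2+\kappa(\beta))}.$$
These agree with the known solution for exponential $B$ [9, Example 1].
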